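\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\bb}{\mathbf b}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\diam}{diam}

\title{Lightlike corners and Gromov hyperbolicity in Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize Gromov hyperbolicity of the Markowitz metric on all convex domains and on all future complete domains of Minkowski space that contain no lightlike line. The only obstructions are approximate lightlike corners in the boundary and, in the unbounded convex case, a slab-like shape at infinity. This removes boundedness and causal convexity from one theorem of Chalumeau, and convexity from another. We also treat all bounded domains with smooth boundary: the metric is complete and Gromov hyperbolic exactly when lightlike lines have finite order of contact with the boundary and never touch it from inside.
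\end{abstract}

\maketitle

\section{Introduction}

Every domain $\Omega$ of Minkowski space $\R^{1,n}$, $n\geq1$, carries a conformally invariant pseudodistance $\delta_\Omega$, due to Markowitz \cite{Mar}. It is built from cross-ratios along lightlike segments. Chalumeau \cite{Cha} raised the following problem.

\begin{question}\label{question}
Which domains of $\R^{1,n}$ are Gromov hyperbolic for the Markowitz metric?
\end{question}

For the Hilbert metric, the corresponding problem was solved by Benoist \cite{Ben}. The complex Kobayashi metric is Gromov hyperbolic on strongly pseudoconvex domains \cite{BB}, and Zimmer \cite{Zim1} showed that on smooth bounded convex domains hyperbolicity is equivalent to finite type. Wang and Zimmer \cite{WZ} gave a common treatment of these metrics through an expansion property near the boundary. Without convexity, finite type does not suffice in the complex setting \cite{Edi}.

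Recall that $\Omega\subset\R^{1,n}$ is \emph{causally convex} if it contains every causal curve whose endpoints it contains, and \emph{future complete} if it contains the causal future of each of its points. The future and past \emph{causal boundaries} are formed by the endpoints of inextensible causal curves of $\Omega$. A set is \emph{stably acausal} if it is acausal for a slightly wider constant lightcone. The known characterization is the following \cite[Thms. A and B]{Cha}.

\begin{thm}[Chalumeau]\label{thm_cha}
Let $\Omega$ be a convex domain with no lightlike line, which is either bounded and causally convex, or future complete. Then $\delta_\Omega$ is Gromov hyperbolic exactly when the causal boundaries of $\Omega$ are stably acausal.
\end{thm}

Chalumeau also shows that bounded, causally convex, $C$-maximal domains are not Gromov hyperbolic; see \cite{Gal} for related work on Nagano spaces. Theorem~\ref{thm_cha} does not apply to any bounded domain with smooth boundary, not even to a round ball, since such domains are never causally convex. We answer Question~\ref{question} for convex domains, for future complete domains and for smooth bounded domains.

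\subsection{Main results}
Stable acausality is replaced by a condition which makes sense for every domain and is invariant under similarities.

\begin{definition}
Let $0<\eta<1$. An \emph{$\eta$-corner} of $\Omega$ is a triple $(z,v,w)$, where $v$ and $w$ are lightlike vectors, such that the parallelogram $z+[0,1]v+[0,1]w$ is contained in $\Omega$ and the two segments
$$z-\eta w+[0,1]v,\qquad z-\eta v+[0,1]w$$
are disjoint from $\Omega$. We call $\Omega$ \emph{cornerless} if it has no $\eta$-corner for some $\eta\in(0,1)$.
\end{definition}

For convex domains, this is a quantitative way of excluding broken lightlike segments from the boundary, compare \cite[Thm. 7.3]{Cha}. There is one more obstruction, modeled on the spacelike slab of \cite[Sec. 9.2]{Cha}.

\begin{definition}
Let $\Omega$ be convex, and let $\Omega_R$ be its intersection with the open Euclidean ball of radius $R$ about a fixed point of $\Omega$. Let $\mathcal T(R)$ be the supremum of the proper times of timelike segments in $\Omega_R$. Let $\mathcal S(R)$ be the supremum of the radii of the spacelike $2$-discs in $\Omega_R$ that are round for the Minkowski metric ($\mathcal S=0$ if $n=1$). We call $\Omega$ \emph{slab-like} if it contains no lightlike half-line and
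$$\limsup_{R\to\infty}\mathcal S(R)/\mathcal T(R)=\infty.$$
\end{definition}

By convexity, this does not depend on the chosen point. Bounded domains and future complete domains are never slab-like.

\begin{theorem}\label{thmA}
Let $\Omega\subset\R^{1,n}$ be any convex domain with no lightlike line. Then $(\Omega,\delta_\Omega)$ is Gromov hyperbolic if and only if $\Omega$ is cornerless and not slab-like. In particular, a bounded convex domain is Gromov hyperbolic if and only if it is cornerless.
\end{theorem}

\begin{theorem}\label{thmB}
Let $\Omega\subset\R^{1,n}$ be any future complete domain with no lightlike line, convex or not. Then $(\Omega,\delta_\Omega)$ is Gromov hyperbolic if and only if $\Omega$ is cornerless.
\end{theorem}

In the setting of Theorem~\ref{thmB}, stable acausality is sufficient \cite[Thm. 5.1]{Cha}. It is not necessary, see Section~\ref{sec_poly}.

\subsection{Smooth domains}
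A line \emph{touches $\partial\Omega$ from inside} at $\xi\in\partial\Omega$ if a punctured neighborhood of $\xi$ in the line is contained in $\Omega$. The next theorem is a Lorentzian counterpart of Zimmer's theorem, and it needs no convexity assumption.

\begin{theorem}\label{thmC}
Let $\Omega\subset\R^{1,n}$ be any bounded domain with $C^\infty$ boundary. Then $(\Omega,\delta_\Omega)$ is complete and Gromov hyperbolic if and only if every lightlike line has finite order of contact with $\partial\Omega$ and no lightlike line touches $\partial\Omega$ from inside.
\end{theorem}

For instance, every bounded convex domain with real analytic boundary is Gromov hyperbolic, and so are some solid tori.

\begin{rmk}
We define hyperbolicity by Gromov's four-point inequality, so completeness is not part of the definition. A convex domain has no lightlike line exactly when $\delta_\Omega$ is a distance, and this distance is then complete \cite[Thm. C]{Cha0}. Theorem~\ref{thmB} holds whether or not $\delta_\Omega$ is complete.

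We do not answer Question~\ref{question} outside these three classes. Section~\ref{sec_cusp} shows that a bounded, causally convex, cornerless domain need not be Gromov hyperbolic.
\end{rmk}

\subsection{Strategy}
To prove hyperbolicity, we move points into the domain along paths that approach each other, and we apply a criterion of Bowditch. The idea of deducing hyperbolicity from expansion near the boundary is that of Wang and Zimmer \cite{WZ}. Their theorem concerns collars over compact manifolds, so we use a variant that allows unbounded domains. For convex domains, we obtain the expansion from the absence of corners by affine rescaling, in the spirit of \cite{Ben,Zim1}. The direction of motion is dictated by the recession cone.

To disprove hyperbolicity, we exhibit large flat squares, in some cases after zooming with similarities as in \cite{Cha}. In Theorem~\ref{thmC} this handles the boundary points with degenerate tangent space. At the other points, finite contact follows from a H\"older estimate for the Euclidean size of metric balls.

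\subsection{Organization of the paper}
Section~\ref{sec_pseudo} fixes notation, and Section~\ref{sec_convex} gives estimates for convex domains. Sufficiency in Theorems~\ref{thmA} and~\ref{thmB} is proved in Section~\ref{sec_suff}, and necessity in Section~\ref{sec_nec}. Section~\ref{sec_smooth} proves Theorem~\ref{thmC}, and Section~\ref{sec_ex} gives examples.

\section{The pseudodistance}\label{sec_pseudo}

\subsection{The Minkowski space}
We write $\bb=-dt^2+dp_1^2+\dots+dp_n^2$ for the Minkowski form, $N=\{v:\bb(v,v)=0\}$ for its cone and $|\cdot|$ for the Euclidean norm. Lightlike vectors are the nonzero elements of $N$. \emph{Null coordinates} are affine coordinates $(\alpha,\beta,y)\in\R\times\R\times\R^{n-1}$ in which $\bb=-2\,d\alpha\,d\beta+|dy|^2$. A domain is a nonempty connected open set $\Omega\neq\R^{1,n}$, and $d(x)$ is the Euclidean distance from $x$ to $\partial\Omega$.

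For numbers, $a\lesssim b$ means $a\leq Cb$ with a uniform constant $C$. If $B$ is a symmetric convex set, $A\lesssim B$ means $A\subset CB$, and $w\lesssim B$ means $w\in CB$. We write $\asymp$ for a two-sided estimate.

\subsection{Markowitz's pseudodistance}
For $x\in\Omega$ and $v$ lightlike, let $(-a_-,a_+)$ be the component of $0$ in $\{a\in\R:x+av\in\Omega\}$. Put
$$r(x,v)=\min(a_-,a_+),\qquad F(x,v)=\frac1{a_-}+\frac1{a_+},$$
so that $1/r\leq F\leq2/r$. A \emph{lightlike path} is a piecewise affine path $\gamma$ in $\Omega$ with lightlike velocities, and its \emph{length} is $\int F(\gamma,\gamma')$. The pseudodistance $\delta=\delta_\Omega$ between two points is the infimum of the lengths of the lightlike paths joining them, see \cite[Thm. 4.8]{Mar} and \cite[Sec. 2]{Cha}. Diameters refer to $\delta$.

\begin{fact}\label{fact_basic}
\begin{enumerate}
\item An affine bijection that preserves lightlike directions and sends $\Omega$ into $\Omega'$ is $1$-Lipschitz from $\delta_\Omega$ to $\delta_{\Omega'}$.
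\item If $\gamma$ is a piecewise $C^1$ path from $x$ to $y$ in $\Omega$, then $\delta(x,y)\leq2\sqrt2\int|\gamma'|/d(\gamma)$. In particular, $\delta$ is continuous.
\end{enumerate}
\end{fact}

The first point is immediate. The second holds because $F(x,v)\leq2|v|/d(x)$, and every segment is a limit of lightlike zigzags that are at most $\sqrt2$ times longer in Euclidean length, see \cite[Sec. 4]{Cha}.

\section{Convexity and recession cones}\label{sec_convex}

In this section $\Omega$ is convex, contains the origin and contains no lightlike line. Its recession cone is $\Ccal=\{u:\Omega+u\subset\Omega\}$, and $E=\Ccal-\Ccal$ is the span of $\Ccal$. If $x_k\in\overline\Omega$ and $R_k\to\infty$, then every accumulation point of $x_k/R_k$ lies in $\Ccal$.

\subsection{Unit balls}
For $x\in\Omega$, let
$$K_x=\Conv\{v\in N:x\pm v\in\overline\Omega\}.$$
This is a compact symmetric neighborhood of $0$, and $x+K_x\subset\overline\Omega$.

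\begin{lem}\label{lem_K}
Let $x,y\in\Omega$.
\begin{enumerate}
\item If $\xi\in\overline\Omega$ and $0\leq t<1$, then $K_{(1-t)x+t\xi}\supset(1-t)K_x$. If $u\in\Ccal$, then $K_{x+u}\supset K_x$.
\item One has $y-x\in(e^{\delta(x,y)}-1)K_x$.
\item If $y-x\in\frac12K_x$, then $\delta(x,y)\leq2$. If $y-x\in MK_x\cap MK_y$, then $\delta(x,y)\leq4M$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (1) follows from convexity. Suppose that $[x,y]$ is lightlike of length $s$, and let $\xi$ be the endpoint of its chord beyond $x$. Then $|y-\xi|\leq e^s|x-\xi|$, so $K_y\subset e^sK_x$ by (1). This inclusion also holds if $\xi$ is at infinity. Hence a lightlike path from $x$, parametrized by length, satisfies $\gamma'(s)\in K_{\gamma(s)}\subset e^sK_x$. Integration gives (2).

Write $w\in K_x$ as a convex combination $\sum\lambda_iw_i$ of lightlike vectors with $x\pm w_i\in\overline\Omega$, and let $0<t<1$. The path from $x$ with successive steps $t\lambda_iw_i$ stays in $x+tK_x$, where $r(\cdot,w_i)\geq1-t$. Thus $\delta(x,x+tw)\leq2t/(1-t)$, which gives the first part of (3). For the second, (1) shows that $y-x\in2MK_z$ for all $z\in[x,y]$. Apply the preceding bound to finer and finer subdivisions of $[x,y]$.
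\end{proof}

\subsection{Unbounded domains}
We say that an unbounded $\Omega$ has \emph{type I} if $\Ccal$ contains a lightlike vector or $\bb|_E$ is indefinite, and \emph{type II} otherwise.

\begin{lem}\label{lem_I}
If $\Omega$ has type I, then it is not slab-like, and there are $u\in\Ccal\setminus\{0\}$ and $M\geq1$ such that $tu\in MK_{x+tu}$ for all $x\in\Omega$ and $t\geq0$.
\end{lem}

\begin{proof}
If $\Ccal$ contains a lightlike vector, take it for $u$. Otherwise $\bb|_E$ is indefinite, so $E$ is spanned by lightlike vectors $w_i$. Take $u\neq0$ in the relative interior of $\Ccal$, and scale the $w_i$ so that $u\pm w_i\in\Ccal$. Then $\pm tw_i\in K_{x+tu}$, and $u\in M\Conv(\pm w_i)$ for some $M$. Moreover $\Ccal-\Ccal$ contains a timelike vector, so $\mathcal T(R)\gtrsim R\geq\mathcal S(R)$.
\end{proof}

For $R\geq1$, with $\Omega_R$ centered at the origin, put
$$Z_R=\overline{\Omega_R}-\overline{\Omega_R},\qquad N_R=\Conv(N\cap Z_R).$$
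These sets increase with $R$. By convexity, $Z_{\lambda R}\subset\lambda Z_R$ and $N_{\lambda R}\subset\lambda N_R$ for $\lambda\geq1$.

\begin{lem}\label{lem_II}
Suppose that $\Omega$ has type II. Then:
\begin{enumerate}
\item $K_x\lesssim N_R$ for $x\in\Omega_R$;
\item $\bb(x,w)=o(R^2)$ as $R\to\infty$, uniformly for $x\in Z_R$ and $w\in N_R$;
\item $|\bb(x,x)|\gtrsim|x|^2$ for $x\in\Omega$ with $|x|$ large.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $[x_k,y_k]\subset\overline\Omega$ is lightlike, with $x_k\in\Omega_{R_k}$ and $|y_k|/R_k\to\infty$. Then $y_k/|y_k|$ accumulates at a lightlike vector of $\Ccal$, which is excluded. So $K_x\subset N_{\lambda R}$ for a fixed $\lambda$, proving (1). Point (3) also follows from $\Ccal\cap N=\{0\}$. For (2), we may assume $w\in N\cap Z_R$. The sets $Z_R/R$ accumulate only in $E$, and the isotropic vectors of the semidefinite space $E$ are orthogonal to $E$.
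\end{proof}

By John's theorem, $Z_R$ is comparable to an ellipsoid. Diagonalize this ellipsoid and $\bb$ simultaneously. We get a $\bb$-orthonormal basis $e_0,\dots,e_n$ with $e_0$ timelike, and positive numbers $a_0$ and $a_1\leq\dots\leq a_n$, all depending on $R$, such that
$$Z_R\asymp\Conv(\pm a_0e_0,\dots,\pm a_ne_n).$$
Since the vectors $e_0\pm e_i$ are lightlike, we have
\begin{equation}\label{eq_axes}
\min(a_0,a_i)\,e_i\lesssim N_R\quad(1\leq i\leq n),\qquad\min(a_0,a_n)\,e_0\lesssim N_R.
\end{equation}
By a classical theorem of Minkowski, the centroid $g$ of an $m$-dimensional convex body $S$ satisfies $g-S\subset m(S-g)$. Hence
\begin{equation}\label{eq_centroid}
g+\tfrac1{m+1}(S-S)\subset S.
\end{equation}
So $\overline{\Omega_R}$ is contained in $Z_R$ and contains a translate of $Z_R/(n+2)$. It follows that
\begin{equation}\label{eq_ST}
\mathcal T(R)\asymp a_0,\qquad\mathcal S(R)\asymp a_{n-1}\quad\text{if }n\geq2.
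\end{equation}
For the upper bound on $\mathcal S$, note that every $2$-disc has a radius with no $e_n$-component.

\subsection{The spine}
A domain of type II which is not slab-like is a tube around a curve, in the following sense.

\begin{prop}\label{prop_spine}
Suppose that $\Omega$ has type II and is not slab-like. There are an interval $J$, equal to $[0,\infty)$ or $\R$, continuous maps $h:\Omega\to J$ and $c:J\to\Omega$ with $h\circ c=\mathrm{id}$, and $M\geq1$, with the following properties. Write $\hat x=c(h(x))$, and let $A(x,y)$ be the arc of $c$ between $\hat x$ and $\hat y$. For all $x,y\in\Omega$:
\begin{enumerate}
\item $h$ is constant on $[x,\hat x]$, $\ x-\hat x\in MK_{\hat x}$ and $K_x\subset MK_{\hat x}$;
\item if $y-x\in K_{\hat x}$, then $\diam A(x,y)\leq M$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $u\in\Ccal$ with $|u|=1$. Put $\ell=\bb(u,\cdot)/\bb(u,u)$ and $\pi(x)=x-\ell(x)u$. Since $Ru\in Z_R$, Lemma~\ref{lem_II}(2) gives
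\begin{equation}\label{eq_ell}
\max_{N_R}|\ell|=o(R).
\end{equation}

\emph{Step 1: $\pi(Z_R)\lesssim N_R$.} It suffices to treat large $R$. By \eqref{eq_ST}, $a_i\lesssim a_0$ for $i<n$. By \eqref{eq_axes}, we then have $a_ie_i\lesssim N_R$ for every $i$ except possibly one, namely $i=n$ if $a_n\geq a_0$ and $i=0$ otherwise. Thus $Z_R\lesssim N_R+[-q,q]$ for a vector $q$ with $|q|\lesssim R$.

Since $Ru\in Z_R$, the reflection $x\mapsto x-2\ell(x)u$ sends $Z_R$ into a bounded multiple of itself. It preserves $N$, so it does the same to $N_R$. Hence $\pi(N_R)\lesssim N_R$. Now write $Ru=w+\theta q$ with $w\lesssim N_R$. Applying $\ell$ and using \eqref{eq_ell}, we find $|\theta|\gtrsim1$. Applying $\pi$, we find $\pi(q)=-\pi(w)/\theta\lesssim N_R$. This proves the claim.

\emph{Step 2: definition of $h$ and $c$.} If $u'\in\Ccal\cap\ker\ell$, then $Ru'\lesssim N_R$ by Step 1. Lemma~\ref{lem_II}(2) gives $\bb(u',u')=0$, so $u'=0$. There are therefore two cases. If $\ell>0$ on $\Ccal\setminus\{0\}$, put $J=[0,\infty)$ and $h=\max(\ell,0)$. Otherwise $\Ccal=\R u$, and we put $J=\R$ and $h=\ell$. In both cases $|x|\lesssim1+|h(x)|$ on $\Omega$. For $s\in J$, the section $S_s=\Omega\cap\{\ell=s\}$ is bounded, contains $su$ and varies continuously. Let $c(s)$ be its centroid.

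\emph{Step 3: $K_{c(s)}\asymp N_{1+|s|}$.} One inclusion is Lemma~\ref{lem_II}(1). For the other, we may assume $s\geq1$, by compactness and symmetry. Let $Y=\{w:c(s)\pm w\in\overline\Omega\}$. By \eqref{eq_centroid}, $S_s-S_s\subset(n+1)Y$. Also $su\in(n+2)Y$, because $u\in\Ccal$ and
$$c(s)-\frac{su}{n+2}=\frac{n+1}{n+2}\Big(c(s)+\frac{c(s)-su}{n+1}\Big)\in\overline\Omega.$$
If $x\in\Omega$ and $|\ell(x)|\leq s$, then $\pi(x)+su\in S_s$. So $\pi(x)\in S_s-S_s$ and $x\in(2n+3)Y$. Therefore $Z_{1+s}\lesssim Y$, and $N_{1+s}\lesssim\Conv(N\cap Y)=K_{c(s)}$.

\emph{Step 4: conclusion.} The points $x$ and $\hat x$ lie in $\Omega_R$ for some $R\asymp1+|h(x)|$. Hence $K_x\lesssim N_R\lesssim K_{\hat x}$. If $h(x)=\ell(x)$, then $x-\hat x\in\pi(Z_R)\lesssim K_{\hat x}$. The remaining points form a bounded set on which $\hat x=c(0)$. This proves (1).

Suppose that $y-x\in K_{\hat x}$, and let $z\in[x,y]$. By \eqref{eq_ell} and Step 3, $1+|h(z)|\asymp1+|h(x)|$, so $K_{\hat z}\asymp K_{\hat x}$. Thus
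$$\hat z-\hat x=(\hat z-z)+(z-x)+(x-\hat x)\lesssim K_{\hat x}\cap K_{\hat z},$$
and $\delta(\hat x,\hat z)$ is bounded by Lemma~\ref{lem_K}(3). The points $\hat z$ cover $A(x,y)$, which proves (2).
\end{proof}

\section{Sufficient conditions for Gromov hyperbolicity}\label{sec_suff}

This section proves the ``if'' parts of Theorems~\ref{thmA} and~\ref{thmB}.

\subsection{Gromov hyperbolic metric spaces}
Let $(X,\delta)$ be a length space, where $\delta$ may be a pseudodistance. Put $(x,y)_w=\frac12(\delta(x,w)+\delta(y,w)-\delta(x,y))$. The space $X$ is \emph{Gromov hyperbolic} if there is $C$ such that $(x,z)_w\geq\min\{(x,y)_w,(y,z)_w\}-C$ for all $x,y,z,w$.

Let $G$ be the graph with vertex set $X$ in which points at distance at most $1$ are adjacent. Its distance differs from $\delta$ by at most $1$. So $X$ is hyperbolic if and only if $G$ is. In that case quasi-geodesic triangles and quadrilaterals of $X$ are uniformly thin \cite[Chap. III.H]{BH}.

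\begin{thm}[{\cite[Prop. 3.1]{Bow}}]\label{thm_bow}
Let $G$ be a connected graph and $C\geq0$. Suppose that each pair of vertices $x,y$ is assigned a connected subgraph $\mathcal L(x,y)$ containing them. Suppose that $\mathcal L(x,y)$ has diameter at most $C$ in $G$ when $x,y$ are equal or adjacent, and that it lies in the $C$-neighborhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all $x,y,z$. Then $G$ is Gromov hyperbolic.
\end{thm}

\begin{prop}\label{prop_crit}
Suppose that each $x\in X$ is the origin of a continuous path $(x_t)_{t\geq0}$. Suppose that there are a constant $D$, and a constant $C_L$ for each $L>0$, such that whenever $\delta(x_s,y_s)\leq L$, some $t\geq s$ satisfies:
\begin{itemize}
\item[(a)] $\delta(x_s,x_{t'})\leq C_L$ and $\delta(y_s,y_{t'})\leq C_L$ for all $t'\in[s,t]$;
\item[(b)] $\delta(x_{t'},y_{t'})\leq D$ for all $t'\geq t$.
\end{itemize}
Then $X$ is Gromov hyperbolic.
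\end{prop}

\begin{proof}
Let $T(x,y)$ be the least $t\geq0$ satisfying (b). Let $\mathcal L(x,y)$ be the subgraph spanned by the paths of $x$ and $y$ up to time $T(x,y)$, together with a path of length at most $D+1$ between their ends. Its diameter is bounded when $\delta(x,y)\leq1$, by (a).

Given $x,y,z$, put $s=\max\{T(x,z),T(z,y)\}$. If $t\leq T(x,z)$, then $x_t\in\mathcal L(x,z)$. If $T(x,z)<t\leq s$, then $x_t$ is within $D$ of $z_t\in\mathcal L(z,y)$. If $s<t\leq T(x,y)$, then $x_t$ is within $C_{2D}$ of $x_s$, because $\delta(x_s,y_s)\leq2D$. The same reasoning applies to $y_t$, and Theorem~\ref{thm_bow} concludes.
\end{proof}

\subsection{Future complete case}

\begin{proof}[Proof of Theorem~\ref{thmB} (sufficient condition)]
Here $F=1/r$, and $r(\cdot,v)$ is finite and nondecreasing toward the future. Suppose that $\Omega$ has no $\eta$-corner. We claim that for $x\in\Omega$ and future lightlike vectors $v,w$,
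\begin{equation}\label{eq_fc}
r\big(x+\eta^{-1}r(x,w)w,\,v\big)\geq(1+\eta)\,r(x,v).
\end{equation}
Scale $w$ so that $r(x,w)=1$. Let $0<a<r(x,v)$ and $z=x-av$. The parallelogram of the triple $(z,av,w/\eta)$ lies in $\Omega$. The segment $z-w+[0,a]v$ misses $\Omega$, since it lies in the causal past of $x-w\notin\Omega$. So the segment $z-\eta av+[0,1/\eta]w$ meets $\Omega$, and its future endpoint $x+w/\eta-(1+\eta)av$ lies in $\Omega$. This proves \eqref{eq_fc}.

Fix $w$ and put $x_t=x+tw$. These translations are $1$-Lipschitz and form a semigroup, so it suffices to check Proposition~\ref{prop_crit} for $s=0$. Let $\gamma$ be a lightlike path from $x$ to $y$ of length at most $L+1$. The number $R=\sup_\gamma r(\cdot,w)$ is finite, because $\gamma$ lies in the past of some point of $\Omega$. Choose $m=m(L)$ with $(1+\eta)^m\geq L+1$, and put $t=(1+1/\eta)^mR$.

We have $r(z_{t'},w)=r(z,w)+t'$. Applying \eqref{eq_fc} $m$ times gives $F(z_{t'},v)\leq F(z,v)/(L+1)$ for all $z\in\gamma$, all lightlike $v$ and all $t'\geq t$. So (b) holds with $D=1$. Next choose $z\in\gamma$ with $r(z,w)\geq R/2$. The segment $[z,z_t]$ has length at most $\ln(1+2(1+1/\eta)^m)$, and $x_{t'},y_{t'}$ remain within $L+1$ of $z_{t'}$. This gives (a).
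\end{proof}

\subsection{Convex case}
The absence of corners is a condition on planes spanned by two lightlike vectors. The next lemma turns it into an estimate along directions that need not be lightlike.

\begin{lem}\label{lem_contract}
Let $\Omega$ be convex and cornerless, with no lightlike line. For all $M\geq1$ and $\theta\in(0,1)$, there is $\Lambda>0$ such that for $o,x\in\Omega$,
$$x-o\in MK_o\ \text{ and }\ \delta(o,x)\geq\Lambda\quad\Longrightarrow\quad K_x\subset\theta K_o.$$
\end{lem}

\begin{proof}
Suppose not. Then there are points $o_k,x_k$ with $x_k-o_k\in MK_{o_k}$ and $\delta(o_k,x_k)\to\infty$, and lightlike vectors $v_k$ with
$$r(o_k,v_k)=1,\qquad o_k+v_k\in\partial\Omega,\qquad r(x_k,v_k)>\theta.$$
By Lemma~\ref{lem_K}(1) and (3), for large $k$ the ray from $o_k$ through $x_k$ meets $\partial\Omega$ at a point $\xi_k$, and $x_k=\xi_k+\eps_ku_k$ with $u_k=o_k-\xi_k$ and $\eps_k\to0$. In particular $u_k\in2MK_{o_k}$.

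Choose a linear form $\ell_k$ with $\ell_k(u_k)=1$ and $\ell_k(\cdot-\xi_k)>0$ on $\Omega$. Then $|\ell_k(v_k)|\leq\eps_k/\theta$. By the definition of $K_{o_k}$, there is a lightlike $w_k$ with $o_k\pm w_k\in\overline\Omega$ and $1/(2M)\leq\ell_k(w_k)\leq1$. Consider the open convex sets
$$Q_k=\{(a,b,c)\in\R^3:\xi_k+av_k+bw_k+cu_k\in\Omega\};$$
the three vectors need not be independent. These sets contain a fixed ball about $(0,0,1)$. By Blaschke's selection theorem, a subsequence converges to an open convex set $Q$. This means that compact subsets of $Q$ eventually lie in $Q_k$, and compact sets disjoint from $\overline Q$ eventually miss $\overline{Q_k}$. We may also assume $\ell_k(w_k)\to\mu>0$. Then
$$(\pm\theta,0,0)\in\overline Q,\qquad(0,0,1)\in Q,\qquad(1,0,1)\notin Q,\qquad\mu b+c\geq0\ \text{ on }Q.$$

Let $I$ be the interior of $\{a:(a,0,0)\in\overline Q\}$. This interval is nonempty. It is bounded above, because $(1,0,0)$ is not a recession direction of $Q$. Let $\Gamma$ be the open convex cone generated by the projection of $Q$ to the $(b,c)$-plane. The interval $I'=\{b:(b,1)\in\Gamma\}$ contains $0$ and is bounded below. For $s>0$, put $\phi_s(a,b)=(a,sb,s)$. We make three observations.
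\begin{itemize}
\item If $(a,b)\in I\times I'$, then $\phi_s(a,b)\in Q$ for small $s$. Indeed, $Q$ contains a point $(a',\kappa b,\kappa)$ with $\kappa>0$, and $\phi_s(a,b)$ lies strictly between it and a point $(a_s,0,0)$, where $a_s\to a$ as $s\to0$.
\item If $a>\sup I$, then $\phi_s(a,b)\notin\overline Q$ for small $s$, uniformly for bounded $b$.
\item If $b<\inf I'$, then $(b,1)\notin\overline\Gamma$, so $\phi_s(a,b)\notin\overline Q$ for all $a$ and $s$.
\end{itemize}

Let $\eta\in(0,1)$. For small $\lambda>0$, take the square with vertex $(\sup I-\eta\lambda/2,\ \inf I'+\eta\lambda/2)$ and sides $(-\lambda,0)$, $(0,\lambda)$. It lies in $I\times I'$. The two associated segments in the definition of an $\eta$-corner lie in $\{a>\sup I\}$ and $\{b<\inf I'\}$. For small $s$, the map $\phi_s$ sends the square into $Q$ and the two segments outside $\overline Q$. For large $k$, this yields an $\eta$-corner of $\Omega$ with sides $-\lambda v_k$ and $s\lambda w_k$. As $\eta$ is arbitrary, this is a contradiction.
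\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA} (sufficient condition)]
Assume $0\in\Omega$, and define paths as follows.
\begin{itemize}
\item If $\Omega$ is bounded, $x_t=\max(1-t,0)\,x$.
\item In type I, $x_t=x+tu$, with $u$ as in Lemma~\ref{lem_I}.
\item In type II, with the notation of Proposition~\ref{prop_spine}, $x_t=(1-t)x+t\hat x$ for $t\leq1$, and $x_t=c(\max\{h(x),\ln(t-1)\})$ for $t>1$.
\end{itemize}
Let $M$ be the constant of Lemma~\ref{lem_I} or Proposition~\ref{prop_spine}; in the bounded case, choose $M\geq1$ with $\Omega\subset MK_0$. Using Lemma~\ref{lem_K}(1), we get $x_s-x_t\in MK_{x_t}$ for $s\leq t$, provided $t\leq1$ in type II.

Fix $L$, and let $\Lambda$ be given by Lemma~\ref{lem_contract} for $\theta=e^{-L}/(2M)$. Suppose that $\delta(x_s,y_s)\leq L$. Let $t_*$ be the first time after $s$ at which $\delta(x_s,x_{t_*})=\Lambda$; in type II we only look for $t_*\leq1$. When $t_*$ exists, Lemmas~\ref{lem_K}(2) and~\ref{lem_contract} give
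\begin{equation}\label{eq_close}
y_s-x_s\in e^LK_{x_s}\subset\tfrac1{2M}K_{x_{t_*}}.
\end{equation}
We now check the hypotheses of Proposition~\ref{prop_crit}.

\emph{Case 1: $\Omega$ is bounded or has type I.} One passes from any time to a later time by a translation, a contracting homothety or a constant map of $\Omega$ into itself. So $\delta(x_t,y_t)$ is nonincreasing. If $t_*$ exists, then $\delta(x_{t_*},y_{t_*})\leq2$ by \eqref{eq_close} and Lemma~\ref{lem_K}(3), and we take $t=t_*$. In type I, $t_*$ always exists by Lemma~\ref{lem_K}(2). If $\Omega$ is bounded and $t_*$ does not exist, take $t=\max(s,1)$. Then (a) and (b) hold with $C_L=\Lambda+2L$ and $D=2$.

\emph{Case 2: $\Omega$ has type II.} Put $A=A(x_s,y_s)$. Cut a lightlike path from $x_s$ to $y_s$ into pieces of length at most $\ln(1+1/M)$. The ends $z,z'$ of each piece satisfy $z'-z\in\frac1MK_z\subset K_{\hat z}$. By Proposition~\ref{prop_spine}(2), $\diam A$ is therefore bounded in terms of $L$. From time $\max(s,1)$ on, both paths stay in $A$ until they meet, and then they coincide.

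If $s<1$, consider $t'\in[s,1]$. Put $\lambda=(1-t')/(1-s)$ and $y'_{t'}=\lambda y_s+(1-\lambda)\hat x$. The homothety of center $y_s$ and ratio $1-\lambda$ gives $\delta(y'_{t'},y_{t'})\leq\delta(\hat x,\hat y)\leq\diam A$. Homotheties centered at $\hat x$ show that $\delta(x_{t'},y'_{t'})$ is nonincreasing, hence at most $L$.

If $t_*$ does not exist, let $t\geq\max(s,1)$ be the meeting time. Then (a) and (b) follow from the last two paragraphs. If $t_*$ exists, take $t=t_*$, so that (a) holds for the same reason. By \eqref{eq_close}, we have $\delta(x_t,y'_t)\leq2$ and $y_s-x_s\in K_{\hat x}$. The latter gives $\diam A\leq M$. Hence (b) holds with $D=M+2$, which is independent of $L$.
\end{proof}

\section{Necessary conditions for Gromov hyperbolicity}\label{sec_nec}

This section proves the ``only if'' parts of Theorems~\ref{thmA} and~\ref{thmB}. We say that a space \emph{has flat squares} if arbitrarily large Euclidean squares embed in it quasi-isometrically, with uniform constants. Such a length space is not Gromov hyperbolic, because its quasi-geodesic triangles are not uniformly thin.

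\subsection{Convex case}

\begin{proof}[Proof of Theorem~\ref{thmA} (necessary condition)]
Let $(z,v,w)$ be an $\eta$-corner. There is an affine function $\ell_1$ which is positive on $\Omega$ and nonpositive on $z-\eta v+[0,1]w$. We can scale it so that $d\ell_1(v)=1$. Define $\ell_2$ symmetrically. For $x=z+av+bw$ with $a,b\in[\eta,1/2]$, we have
$$a\leq\ell_1(x)\leq2a,\qquad b\leq\ell_2(x)\leq2b,\qquad F(x,v)\leq2/a,\qquad F(x,w)\leq2/b.$$
Positivity of $\ell_i$ gives $|d\ell_i|\leq\ell_iF$, so $\ln\ell_i$ is $1$-Lipschitz. Hence $(\ln a,\ln b)\mapsto x$ is a quasi-isometric embedding with universal constants. If $\Omega$ is not cornerless, letting $\eta\to0$ gives flat squares.

Now suppose that $\Omega$ is slab-like. Then $n\geq2$, and $\Omega$ has type II by Lemma~\ref{lem_I}. By \eqref{eq_ST}, we can let $R\to\infty$ along a sequence on which $a_{n-1}/a_0\to\infty$. Let $g$ be the centroid of $\Omega_R$. Fix $T>0$ and put
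$$\Phi(s,s')=g+a_0(se_{n-1}+s'e_n),\qquad(s,s')\in[0,T]^2.$$
For large $R$, the image of $\Phi$ lies in $g+Z_R/(2n+4)\subset\Omega_R$. On this set $N_R\lesssim K_x$, by \eqref{eq_centroid}. By \eqref{eq_axes} and Lemma~\ref{lem_K}(3), $\Phi$ is Lipschitz with a constant independent of $T$.

By Lemma~\ref{lem_II}(3), there is $\lambda>1$ such that $|\bb(x,x)|\geq2R^2$ on $\Omega\setminus\Omega_{\lambda R}$, whereas $|\bb(x,x)|\leq R^2$ on $\Omega_R$. By Lemma~\ref{lem_II}(1), a lightlike path $\gamma$ in $\Omega_{\lambda R}$, parametrized by length, satisfies $\gamma'\lesssim N_R$. This has two consequences. First, $\bb(\gamma,\gamma)$ varies at speed $o(R^2)$. So for large $R$, nearly minimizing paths between points of the image of $\Phi$ stay in $\Omega_{\lambda R}$. Second, the coordinates of $\gamma$ in the basis $(e_i)$ vary at speed $\lesssim a_0$, because $|w_i|\leq|w_0|\lesssim a_0$ for $w\in N\cap Z_R$. Thus $\Phi$ is bi-Lipschitz with constants independent of $T$, and $\Omega$ has flat squares.
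\end{proof}

\subsection{Zooming toward a wedge}
In null coordinates, put
$$W=\{\alpha>0,\ \beta>0\},\qquad O=\{\alpha\beta\neq0\}\setminus W.$$

\begin{lem}\label{lem_wedge}
Let $\Omega$ be any domain, let $\Omega_k$ be images of $\Omega$ under affine bijections preserving lightlike directions, and let $U$ be a neighborhood of $0$. Suppose that every compact subset of $U\cap W\cap\{y=0\}$ eventually lies in $\Omega_k$, and that every compact subset of $U\cap O$ eventually misses $\Omega_k$. Then $\Omega$ has flat squares.
\end{lem}

\begin{proof}
Fix $R>0$, and consider the box
$$B=\{(\alpha,\beta,y)\in W:|\ln\alpha|\leq3R,\ |\ln\beta|\leq3R,\ |y|\leq3Re^{3R}\}.$$
For $x\in B$ and $w$ lightlike, put $\|w\|_x=\max(|w_\alpha|/\alpha,|w_\beta|/\beta)$. Since $|w_y|^2=2w_\alpha w_\beta$, we have $|w_y|\leq\sqrt2e^{3R}\|w\|_x$. So the pairs $(x,w)$ with $\|w\|_x=1$ form a compact set. For each of them, one of the points $x\pm2w$, $x\pm3w$ lies in the open set $O$. These points can be chosen in a single compact subset of $O$.

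After a dilation, $U$ is as large as we need. So for large $k$, the functional $F_k$ of $\Omega_k$ satisfies $F_k(x,w)\geq\|w\|_x/3$ on $B\cap\Omega_k$. Moreover, $F_k(x,\partial_\alpha)\leq4/\alpha$ and $F_k(x,\partial_\beta)\leq4/\beta$ on the square $\{(e^s,e^{s'},0):|s|,|s'|\leq R\}$. A lightlike path from this square to $\partial B$ has $\|\cdot\|$-length at least $2R$. Hence $(s,s')\mapsto(e^s,e^{s'},0)$ is a bi-Lipschitz embedding of $[-R,R]^2$ in $\Omega_k$, with universal constants. Finally, $\Omega_k$ is isometric to $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB} (necessary condition)]
Let $(z,v,w)$ be an $\eta$-corner. Since $z-\eta v$ and $z-\eta w$ are not in $\Omega$, both $v$ and $w$ are future directed. They are independent, for otherwise one of the two outer segments would meet the parallelogram. Take null coordinates with $\partial_\alpha,\partial_\beta$ future directed. Apply a similarity sending $(z,v,w)$ to $(0,\eta^{-1/2}\partial_\alpha,\eta^{-1/2}\partial_\beta)$.

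The image of $\Omega$ contains $[0,\eta^{-1/2}]^2\times\{0\}$. It misses the causal past of $(\eta^{-1/2},-\eta^{1/2},0)$, which is
$$\{\alpha\leq\eta^{-1/2},\ \beta\leq-\eta^{1/2},\ |y|^2\leq2(\eta^{-1/2}-\alpha)(-\eta^{1/2}-\beta)\}.$$
As $\eta\to0$, this set eventually contains any compact subset of $\{\beta<0\}$. The same holds with $\alpha$ and $\beta$ exchanged. So if $\Omega$ is not cornerless, Lemma~\ref{lem_wedge} applies.
\end{proof}

\section{Domains with smooth boundary}\label{sec_smooth}

This section proves Theorem~\ref{thmC}, so $\Omega$ is bounded with smooth boundary. Let $u$ be a vector pointing transversally into $\Omega$ at $\xi\in\partial\Omega$. Near $\xi$ there is a smooth function $\rho$ with
$$\Omega=\{\rho>0\},\qquad\rho(x+tu)=\rho(x)+t.$$
We call $\rho$ a \emph{height function}. The order of contact of the line $\xi+\R v$ at $\xi$ is the order of vanishing of $a\mapsto\rho(\xi+av)$ at $0$.

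Fix a small $t_0>0$. For $t\leq t_0$, let $x_t=x$ if $d(x)\geq t$. Otherwise, let $x_t$ be the point with $d(x_t)=t$ on the inner Euclidean normal segment through $x$. For $t\geq t_0$, let $x_t=x_{t_0}$.

\subsection{Local estimates}
A function on an interval is \emph{quasi-concave} if its minimum on each closed subinterval is attained at an endpoint. The next lemma gives a form of lightlike convexity of the boundary, compare \cite{Cap}.

\begin{lem}\label{lem_qc}
Suppose that $\delta$ is complete, or that $\partial\Omega$ satisfies the two conditions of Theorem~\ref{thmC}. Let $\rho$ be a height function defined near a compact subset of $\partial\Omega$. Then $\rho$ is quasi-concave on all lightlike segments in some smaller neighborhood of this subset.
\end{lem}

\begin{proof}
Take a segment on which the minimum of $\rho$ is not attained at an endpoint, and translate it along $u$ so that this minimum becomes $0$. We obtain a lightlike segment $[x,y]\subset\overline\Omega$ with $x,y\in\Omega$, containing a point $\zeta\in\partial\Omega$. If the contact at $\zeta$ is finite, then the line touches $\partial\Omega$ from inside, which excludes the second hypothesis.

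The segments $[x,y]+tu$ lie in $\Omega$ for small $t>0$, and extend in $\Omega$ by a fixed amount beyond both ends. So $\delta(x,\zeta+tu)$ stays bounded as $t\to0$, and $\delta$ is not proper. Since $\Omega$ is bounded, $\delta$ is a length metric inducing the usual topology. By the Hopf--Rinow theorem it is not complete.
\end{proof}

\begin{lem}\label{lem_est}
Suppose that $\rho$ is quasi-concave on lightlike segments near $\xi$, and let $v_0$ be lightlike. If $\xi+\R v_0$ has finite order of contact $m\geq1$ at $\xi$, then for $x\in\Omega$ near $\xi$, for lightlike $v$ near $v_0$ and for small $t\geq\rho(x)$,
\begin{gather}
|d\rho_x(v)|\lesssim\rho(x)F(x,v),\label{eq_harnack}\\
F(x,v)\gtrsim\rho(x)^{-1/m}|v|,\qquad F(x+tu,v)\lesssim(\rho(x)/t)^{1/m}F(x,v).\label{eq_expand}
\end{gather}
If $T_\xi\partial\Omega$ is nondegenerate, then \eqref{eq_harnack} holds whatever the order of contact.
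\end{lem}

\begin{proof}
Put $\phi(a)=\rho(x+av)-\rho(x)$ and $P(a)=\sum_{j=1}^m|\phi^{(j)}(0)|a^j$. For $(x,v)$ near $(\xi,v_0)$, we have $P(a)\gtrsim a^m$. We claim that $-\min_{[-a,a]}\phi\asymp P(a)$, uniformly for small $a>0$. Taylor's formula gives the upper bound. If the lower bound fails, we obtain functions $s\mapsto\phi_k(a_ks)/P_k(a_k)$, with $a_k\to0$, converging uniformly on $[-1,1]$ to a nonzero polynomial. On $[-1,1]$ this polynomial is quasi-concave, nonnegative and zero at $0$. This is impossible, since it takes positive values on both sides of $0$.

The claim gives $P(r(x,v))\asymp\rho(x)$ for $x$ near $\xi$. The terms $j=1$ and $j=m$ yield \eqref{eq_harnack} and the first half of \eqref{eq_expand}. Replacing $x$ by $x+tu$ does not change $P$ and does not decrease $r$. The second half then follows from $P(\lambda a)\leq\lambda^mP(a)$ for $\lambda\geq1$.

For the last statement, we may assume that $v_0$ is tangent at $\xi$. The space $T_{v_0}N=v_0^\perp$ is degenerate, so it differs from $\ker d\rho_\xi$. By the implicit function theorem, for $(x,v)$ near $(\xi,v_0)$ there is a lightlike $v'$ with $d\rho_x(v')=0$ and $|v-v'|\lesssim|d\rho_x(v)|$. Quasi-concavity gives $d^2\rho_x(v',v')\leq0$, so $d^2\rho_x(v,v)\leq C|d\rho_x(v)|$. Thus $\phi''\leq C|\phi'|$ on a fixed interval $[-\eps,\eps]$.

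Reversing $a$ if necessary, assume $\phi'(0)<0$. Then $\phi'(a)\leq e^{-Ca}\phi'(0)$ on $[0,\eps]$, so $\rho(x)\gtrsim|\phi'(0)|\min(r(x,v),\eps)$. As $r(x,v)$ is bounded, this is \eqref{eq_harnack}.
\end{proof}

The function $\ln(\rho/d)$ is smooth up to the boundary, and $F(x,v)\gtrsim|v|$ on $\Omega$. So if \eqref{eq_harnack} holds near every pair $(\xi,v_0)$, compactness gives
\begin{equation}\label{eq_logd}
|\ln d(x)-\ln d(y)|\lesssim\delta(x,y)\qquad\text{for all }x,y\in\Omega.
\end{equation}

\subsection{Finite contact implies Gromov hyperbolicity}

\begin{proof}[Proof of Theorem~\ref{thmC} (sufficient condition)]
By Lemmas~\ref{lem_qc} and~\ref{lem_est}, finitely many open sets cover $\partial\Omega$, each with a height function satisfying \eqref{eq_harnack} and \eqref{eq_expand} in all lightlike directions, with a common $m$. Take $t_0$ much smaller than a Lebesgue number of this cover. By \eqref{eq_logd}, bounded sets are relatively compact in $\Omega$, so $\delta$ is complete.

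We apply Proposition~\ref{prop_crit}. Given $L$, we choose $\lambda_L$ large and then $\eps_L<t_0/\lambda_L$ small. Let $\gamma$ be a lightlike path from $x_s$ to $y_s$ of length at most $L+1$. By \eqref{eq_logd}, the values of $d$ on $\gamma$ agree up to a factor depending only on $L$.

If $d(x_s)\geq\eps_L$, then from time $s$ on both paths stay in a compact set depending only on $L$. Take $t=\max(s,t_0)$; then (b) holds with the diameter of $\{d\geq t_0\}$.

If $d(x_s)<\eps_L$, take $t=\lambda_Ld(x_s)\in[s,t_0]$. Fact~\ref{fact_basic}(2) gives (a). By the first half of \eqref{eq_expand}, $\gamma$ has small Euclidean length, so it lies well inside one set of the cover. By the second half, $\gamma+t'u$ has length at most $1$ for $t'\in[t,t_0]$. Our choice of $\lambda_L$ also ensures $d\leq t$ on $\gamma$. Hence the points $x_s+t'u$ and $x_{t'}$ both satisfy $d\asymp t'$, and their Euclidean distance is $\lesssim t'$, with constants independent of $L$. As $\partial\Omega$ is smooth, Fact~\ref{fact_basic}(2) bounds $\delta(x_s+t'u,x_{t'})$ independently of $L$. The same holds for $y$, and (b) follows.
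\end{proof}

\subsection{Gromov hyperbolicity implies finite contact}

\begin{lem}\label{lem_null}
Suppose that $\delta$ is complete and that $T_\xi\partial\Omega$ is degenerate. If the lightlike tangent line at $\xi$ has infinite order of contact, then $\Omega$ has flat squares.
\end{lem}

\begin{proof}
Choose null coordinates at $\xi$ in which the tangent space is $\{\alpha=0\}$ and $\partial_\alpha$ points inward. Let $I$ be the maximal segment of the $\beta$-axis through $\xi$, possibly a point, along which $\partial\Omega$ is tangent to $\{\alpha=0\}$. Near $I$, there is a height function $\rho=\alpha-g(\beta,y)$. Move the origin to the endpoint of $I$ where $\beta$ is least. The contact there is still infinite. For small $a\geq0$, put $A(a)=g(-a,0)$ and $B(a)=\nabla_yg(-a,0)$. We first show that we may assume
\begin{equation}\label{eq_AB}
a|B(a)|^2\leq4A(a).
\end{equation}

If $n=1$, this means $A\geq0$. By Lemma~\ref{lem_qc} applied to $I$, the function $g$ cannot take negative values arbitrarily close to $I$ on both sides. The reflection $\beta\mapsto-\beta$ preserves lightlike directions, so we may choose the good side.

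If $n\geq2$, consider the lightlike lines $s\mapsto s(|q|^2/2,1,q)$ with $0<|q|\leq1$. Along each of them $\rho$ has positive derivative at $0$. By quasi-concavity, $\rho\leq0$ for small $s<0$, uniformly in $q$. This says that $g(-a,y)\geq-|y|^2/(2a)$ for $|y|\leq a$. By Taylor's formula, for small $a$,
$$0\leq A(a)+B(a)\cdot y+|y|^2/a\qquad(|y|\leq a).$$
Since $B(0)=0$, we may take $y=-aB(a)/2$. This gives \eqref{eq_AB}.

Now $A\geq0$, $A(0)=0$ and $-A$ is quasi-concave, so $A$ is nondecreasing. By \eqref{eq_AB} and the maximality of $I$, we have $A(a)>0$ for $a>0$. As $A$ vanishes to infinite order, there are $a_k\to0$ with
$$A\big((1+1/k)a_k\big)\geq k^2A(a_k).$$
Indeed, if this failed for some $k$ and all small $a$, then $A$ would be bounded below by a power of $a$ along a geometric sequence.

Put $s_k=kA(a_k)$, and apply the similarity $(\alpha,\beta,y)\mapsto(\alpha/s_k,\beta/a_k,y/\sqrt{s_ka_k})$. On any compact subset of $\{\beta<0\}$, the image of $\Omega$ is eventually given by $\alpha>g_k(\beta,y)$. By \eqref{eq_AB},
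$$g_k(\beta,y)=A_k+O\big(\sqrt{A_k}\big)+O(a_k),\qquad\text{where }A_k=A(a_k|\beta|)/s_k.$$
We have $A_k\leq1/k$ for $-1\leq\beta<0$, and $A_k\geq k$ for $\beta\leq-1-1/k$. So, locally uniformly, $g_k\to0$ on $\{-1<\beta<0\}$ and $g_k\to+\infty$ on $\{\beta<-1\}$. Lemma~\ref{lem_wedge} applies with origin at $(0,-1,0)$.
\end{proof}

Put $\Delta(x,L)=\sup\{|y-x|:\delta(x,y)\leq L\}$. The next lemma is a variant of the usual localization argument for Kobayashi metrics.

\begin{lem}\label{lem_growth}
For $x\in\Omega$ and $L>0$, one has $\Delta(x,L)\leq(1-e^{-2L-2})\,\Delta(x,L+3)$.
\end{lem}

\begin{proof}
For $z\in\Omega$ and $v$ lightlike, integration of $F$ gives
\begin{equation}\label{eq_half}
\delta\big(z,z\pm\tfrac12r(z,v)v\big)\leq\ln3<2.
\end{equation}
Let $y\neq x$ with $\delta(x,y)\leq L$, and let $\gamma$ be a lightlike path from $x$ to $y$ of length at most $L+1$. The affine function
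$$\ell(z)=\Delta(x,L+3)-(z-x)\cdot(y-x)/|y-x|$$
is nonnegative on the $\delta$-ball of radius $L+3$ about $x$. By \eqref{eq_half}, $|d\ell(v)|\leq2\ell(z)F(z,v)$ for $z\in\gamma$. Gr\"onwall's inequality gives $\ell(y)\geq e^{-2L-2}\ell(x)$, which is the claim.
\end{proof}

We finish with a H\"older estimate. For convex domains and the complex Kobayashi metric, a conclusion of this kind is due to Zimmer \cite[Cor. 7.2]{Zim2}.

\begin{proof}[Proof of Theorem~\ref{thmC} (necessary condition)]
Suppose that $\delta$ is complete and Gromov hyperbolic. By Lemma~\ref{lem_qc}, no lightlike line touches $\partial\Omega$ from inside. By Lemma~\ref{lem_null}, the contact is finite wherever the tangent space is degenerate. So Lemma~\ref{lem_est} gives \eqref{eq_harnack} near every pair $(\xi,v_0)$, and \eqref{eq_logd} holds. With Fact~\ref{fact_basic}(2), this shows that the normal segments $\ln t\mapsto x_t$, for $d(x)\leq t\leq t_0$, are uniform quasi-geodesics. They end in the compact set $\{d=t_0\}$.

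We claim that there is $D\geq2$ such that, for every $L$, some $\lambda>1$ satisfies
\begin{equation}\label{eq_merge}
\delta(x,y)\leq L\ \text{ and }\ t=\lambda d(x)\leq t_0\quad\Longrightarrow\quad\delta(x_t,y_t)\leq D.
\end{equation}
For large $\lambda$, \eqref{eq_logd} gives $d(y)\leq t$. Complete the two normal segments to a quadrilateral, by geodesics from $x$ to $y$ and from $x_{t_0}$ to $y_{t_0}$. This quadrilateral is uniformly thin. For large $\lambda$, the point $x_t$ is far from the first geodesic, and the second has bounded length. So $x_t$ is within a distance independent of $L$ of a point $y'$ of the normal segment of $y$. By \eqref{eq_logd}, $d(y')\asymp t$, so $\delta(y',y_t)$ is also bounded. This proves \eqref{eq_merge}.

Take $L=D+3$ and $\theta=1-e^{-2D-2}$. By Lemma~\ref{lem_growth} and \eqref{eq_merge},
$$\Delta(x,D)\leq\theta\,\Delta(x,D+3)\leq\theta\,\big(\Delta(x_t,D)+2t\big)\qquad\text{if }t=\lambda d(x)\leq t_0.$$
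Choose $\kappa\in(0,1)$ with $\theta\lambda^\kappa<1$. Iterating, we get $\Delta(x,D)\lesssim d(x)^\kappa$. By \eqref{eq_half}, $r(x,v)\lesssim d(x)^\kappa$ for every lightlike $v$ with $|v|=1$. If a line $\xi+\R v$ had infinite contact at $\xi$, we would have $r(\xi+su,v)\geq s^{\kappa/2}$ for all small $s>0$. This is a contradiction.
\end{proof}

\section{Examples}\label{sec_ex}

\subsection{Polynomial domains}\label{sec_poly}
Let $\Omega=\{P>0\}$, where $P$ is a polynomial that is concave, or nondecreasing in future causal directions. Then $\Omega$ is cornerless. Otherwise, take $\eta_k$-corners $(z_k,v_k,w_k)$ with $\eta_k\to0$. After normalization and extraction, the polynomials $P(z_k+av_k+bw_k)$ converge to a nonzero polynomial $P_\infty(a,b)$ vanishing on both axes. In the first case, $P_\infty$ is concave, hence nonnegative, hence constant. In the second case, $P_\infty$ is nondecreasing in both variables, so it vanishes on $\{ab<0\}$. Both conclusions force $P_\infty=0$.

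For integers $j,k\geq1$, consider the convex domain $\{p_2>p_1^{2j}+t^{2k}\}\subset\R^{1,2}$. It contains no lightlike half-line, and $\mathcal T(R)\asymp R^{1/(2k)}$, $\mathcal S(R)\asymp R^{1/(2j)}$. By Theorem~\ref{thmA}, it is Gromov hyperbolic if and only if $k\leq j$. So being slab-like cannot be read from the recession cone.

By Theorem~\ref{thmB}, the future complete domain defined by $P=\alpha+\beta^3$ is Gromov hyperbolic. Its boundary has degenerate tangent spaces, so it is not stably acausal. Its metric is complete. Indeed, if $v$ is future lightlike and $F(x,v)\leq1$, the cubic $a\mapsto P(x+av)$ maps $[-1,0]$ into $[0,P(x)]$. Hence $|dP_x(v)|+|v_\beta|^3\lesssim P(x)$. Along paths of bounded length from a given point, this bounds the derivatives of $\ln P$ and $\beta$, then those of $\alpha$ and $y$.

\subsection{A solid torus}
Let $f=4t^2+(|p|-2)^2$ and $\Omega=\{f<1\}\subset\R^{1,2}$. Along a lightlike line parametrized by $t$, we have $f''\geq10-4/|p|\geq6$ on $\overline\Omega$. So lightlike tangent lines have contact of order two and lie locally outside $\Omega$. By Theorem~\ref{thmC}, this solid torus is complete and Gromov hyperbolic.

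\subsection{Stably acausal boundaries}\label{sec_cusp}
A causally convex domain with stably acausal causal boundaries is cornerless. Indeed, let $(z,v,w)$ be an $\eta$-corner, say with $|w|\leq|v|$. The rays from $z$ and $z+v$ in the direction $-w$ leave $\Omega$ through the same causal boundary. The exit points differ by $v+\theta w$ with $|\theta|\leq\eta$, which is impossible for small $\eta$. The converse holds for the domains of Theorem~\ref{thm_cha}, by that theorem and Theorem~\ref{thmA}.

In particular, the bounded causally convex domain $\{|p|<1,\ |t|<(1-|p|)^2/4\}$ is cornerless. Let $|p_0|=1-\eps$. Over the ball $|p-p_0|\leq\eps/2$ we have $F(x,v)\gtrsim|v|/\eps^2$, and $d\gtrsim\eps^2$ on the slice $t=0$. So $\{t=0,\ |p-p_0|\leq\eps/4\}$ is uniformly bi-Lipschitz to a Euclidean $n$-ball of radius $1/\eps$. For $n\geq2$, the domain is therefore not Gromov hyperbolic. Thus, in the bounded case of Theorem~\ref{thmA}, convexity cannot be replaced by causal convexity.

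\end{document}
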